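\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem*{thm}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\clO}{\mathcal{O}}
\newcommand{\clL}{\mathcal{L}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\lm}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Hb}{\overline{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Alcove paths and Ehrhart positivity]{Alcove paths and Ehrhart positivity for Richardson varieties}
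\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexandersson and Alhajjar conjectured that the Hilbert polynomials of Schubert varieties of type $A$ have nonnegative coefficients, and Ferroni, Morales and Panova proved this property for Richardson varieties in Grassmannians. We show that the common generalization, to Richardson varieties in the flag variety, is false. We also prove that positivity holds for every Richardson variety after the weight is shifted by $2\rho$, and for every Schubert variety after it is shifted by $\rho$. The unshifted conjecture for Schubert varieties remains open.
\end{abstract}

\maketitle

\section{Introduction}
Alexandersson and Alhajjar \cite{AA19} studied the Demazure modules $V_w(\lm)$ of $\mathrm{GL}_n$ from the viewpoint of Ehrhart theory. Here, $w$ is a permutation and $\lm$ is a dominant integral weight. The dimension $H_w(\lm)$ of $V_w(\lm)$ counts the lattice points in a union of faces of a Gelfand-Tsetlin polytope. They conjectured that $H_w(t\lm)$, as a polynomial in $t$, has nonnegative coefficients \cite[Conjecture 10]{AA19}.

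For the longest permutation $w_\circ$, this is clear from Weyl's dimension formula. For a fundamental weight $\lm=\om_k$, it follows from a formula of Fomin and Kirillov \cite{FK97}. Recently, Jochemko and Menon \cite{JM26} proved it for the $312$-avoiding permutations. As far as we know, this is the strongest result on the conjecture to date.

The polynomial $H_w$ is the Hilbert polynomial of the Schubert variety $X_w$. Intersecting $X_w$ with an opposite Schubert variety $X^u$ gives a Richardson variety, whose Hilbert polynomial we denote by $H_{u,w}$. If $u$ and $w$ have no descents other than $k$, then $H_{u,w}(t\om_k)$ counts the plane partitions of a skew shape with entries at most $t$. Ferroni, Morales and Panova \cite{FMP25} proved that this polynomial also has nonnegative coefficients. A related theorem of Li and Shao \cite{LS26} gives Ehrhart positivity for positroid polytopes, the moment polytopes of the projections of Richardson varieties to Grassmannians.

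These results lead to the question whether $H_{u,w}(t\lm)$ has nonnegative coefficients for all $u$, $w$ and $\lm$. We have not seen it stated in print, but it is the common generalization of the conjecture of \cite{AA19} and the Ehrhart positivity theorem of \cite{FMP25}. In this paper, we answer it in the negative, and we give a corrected statement that holds for all $u$ and $w$.

One step of our proof uses a theorem of Watanabe and Yamamura \cite{WY21}. The alcove path model of Lenart and Postnikov \cite{LP07} uses a path from the fundamental alcove $A_\circ$ to $A_\circ-\lm$. Watanabe and Yamamura let the path end at $w_\circ A_\circ-\lm$ instead, and they showed that the admissible subsets of \emph{every} such path are counted by Gelfand-Tsetlin patterns. We cut a suitable extended path into three pieces. This writes Weyl's dimension polynomial as a sum of Hilbert polynomials of Richardson varieties. If all of them were nonnegative at a certain half-integral weight, then each would be at most $e^{3n}$ there. We construct a family for which this bound is impossible.

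Call a polynomial in $\lm$ \emph{positive} if it has nonnegative coefficients in the variables $\lm_i-\lm_{i+1}$. Let $\rho$ be the sum of the fundamental weights. Let $\Hb_w(\lm)$ be the dimension of the Demazure atom, so that $H_w=\sum_{v\le w}\Hb_v$. We prove the following.

\begin{thm}
For every sufficiently large $n$, there exist $u\le w$ in $S_n$ and $p<q$ such that the polynomial $H_{u,w}(t(\om_p+\om_q))$ is negative at $t=1/2$. On the other hand, the polynomials
$$
H_{u,w}(\lm+2\rho),\qquad H_w(\lm+\rho),\qquad \Hb_w(\lm+\rho)
$$
are positive for all $n$ and all $u,w\in S_n$. In the last one, $\rho$ cannot be replaced by $\gamma\rho$ for any $\gamma<1/3$.
\end{thm}

We do not settle the Alexandersson-Alhajjar conjecture itself, which is the case $u=e$. For it, we obtain positivity for all permutations, but only after the shift by $\rho$. Expansions of Ehrhart polynomials around shifted points were studied in general by Liu and Zhang \cite{LZ26}. Our positive results use an operator of Gaetz and Gao \cite{GG20a,GG20b} and a theorem of Lascoux \cite{L04}. Exponentiating such an operator is a device familiar from Fomin and Stanley \cite{FS94}.

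The plan of the paper is the following. Section 2 collects facts on Richardson varieties and Schubert polynomials. In Section 3, we derive the upper bound from the extended alcove path model. In Section 4, we construct the family that violates it, and then prove the positive results.

\section{Richardson varieties}
This section fixes notation and states the standard facts that we need. See \cite{B05,BL03} for the geometry and \cite{M01} for Schubert and Schur polynomials.

\subsection{Hilbert polynomials}
Let $W=S_n$, with Bruhat order $\le$, covering relation $\lessdot$, length $\ell$, transpositions $t_{ab}$ for $a<b$, and $s_i=t_{i,i+1}$. Weights are vectors $\lm\in\R^n$ modulo $(1,\ldots,1)$. Set
$$
a_i:=\lm_i-\lm_{i+1},\qquad \om_k:=(1^k,0^{n-k}),\qquad \rho:=(n-1,\ldots,1,0).
$$
A weight is dominant if all $a_i\ge0$, and integral if all $a_i\in\Z$.

Let $X$ be the variety of complete flags $V_\bullet$ in $\C^n$. Let $X_w$ be the Schubert variety of dimension $\ell(w)$, and $X^u$ the opposite Schubert variety of codimension $\ell(u)$. Set $X^u_w:=X^u\cap X_w$. In $K:=K(X)\otimes\R$, put $x_i:=[(V_i/V_{i-1})^*]$ and $y_i:=1-x_i^{-1}$. Then $K$ is the quotient of $\R[y_1,\ldots,y_n]$ by the ideal generated by the symmetric polynomials without constant term.

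The classes $\clO^u:=[\clO_{X^u}]$ form a basis of $K$, represented by the Grothendieck polynomials in $y$. We have $[\clO_{X^u_w}]=\clO^u\clO^{w_\circ w}$, and the Euler characteristic satisfies
\begin{equation}\label{pairing}
\chi(\clO^u\clO^{w_\circ w})=\begin{cases}1&\text{if }u\le w,\\0&\text{otherwise}.\end{cases}
\end{equation}

Since the $y_i$ are nilpotent, $x^\lm:=\prod_i(1-y_i)^{-\lm_i}\in K$ makes sense for every weight $\lm$, and it is a polynomial in $a_1,\ldots,a_{n-1}$. For integral $\lm$, it is the class of a line bundle $\clL_\lm$.

\begin{defi}
Define polynomials $H_{u,w}$, $H_w$ and $\Hb_w$ by
$$
H_{u,w}(\lm):=\chi(x^\lm\clO^u\clO^{w_\circ w}),\qquad H_w:=H_{e,w},\qquad x^\lm=\sum_{w\in W}\Hb_w(\lm)\clO^w.
$$
\end{defi}

For dominant integral $\lm$, we have $H_{u,w}(\lm)=\dim H^0(X^u_w,\clL_\lm)$ and $H_w(\lm)=\dim V_w(\lm)$. Equation \eqref{pairing} gives $H_w=\sum_{v\le w}\Hb_v$. Weyl's formula reads
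\begin{equation}\label{Weyl}
H_{w_\circ}(\lm)=\prod_{i<j}\Bigl(1+\frac{\lm_i-\lm_j}{j-i}\Bigr).
\end{equation}

\subsection{Schubert polynomials}
The Schubert polynomials $\frS_w=\frS_w(y)$ form a second basis of $K$, with nonnegative structure constants. Let $\partial_i$ be the divided difference in $y_i,y_{i+1}$. Then $\partial_i\frS_w$ equals $\frS_{ws_i}$ if $ws_i<w$, and $0$ otherwise. The coefficient of $\frS_w$ in $f$ is the constant term of $\partial_wf$. Writing $\la f\ra$ for the coefficient of $\frS_{w_\circ}$, we have $\la\frS_u\frS_v\ra=\delta_{u,w_\circ v}$. With $y_\lm:=\sum_i\lm_iy_i$, Monk's rule says that
\begin{equation}\label{Monk}
y_\lm\frS_u=\sum_{u\lessdot ut_{ab}}(\lm_a-\lm_b)\frS_{ut_{ab}}.
\end{equation}

\begin{theo}[{\cite{L04}; see also \cite{We25}}]\label{Lascoux}
We have $\frS_u=\sum_{v\in W}b_{u,v}\clO^v$ with $b_{u,v}\in\Z_{\ge0}$.
\end{theo}

\begin{lem}\label{twist}
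We have $\chi(f)=\la x^\rho f\ra$ for all $f\in K$. Moreover, each $x^\rho\clO^u$ is a nonnegative combination of Schubert polynomials.
\end{lem}

\begin{proof}
By Weyl's character formula, $\chi(x^\lm)$ is the value at $y=0$ of the antisymmetrization of $x^{\lm+\rho}$ divided by $\prod_{i<j}(x_i-x_j)$. Since $x_i-x_j=x_ix_j(y_i-y_j)$, this is the constant term of $\partial_{w_\circ}x^{\lm+\rho}$. The first assertion follows by linearity. Hence, the coefficient of $\frS_{w_\circ v}$ in $x^\rho\clO^u$ is $\chi(\clO^u\frS_v)$. It is nonnegative by Theorem \ref{Lascoux} and \eqref{pairing}.
\end{proof}

\section{Extended alcove path model}
We now express $H_{u,w}$ by alcove paths, and deduce that nonnegativity would force an upper bound.

\subsection{Alcove paths and transfer matrices}
The alcoves are the regions cut out of the space of weights by the hyperplanes $v_a-v_b\in\Z$. The fundamental alcove $A_\circ$ is given by $0<v_a-v_b<1$ for all $a<b$. Note that $w_\circ A_\circ=-A_\circ$. An alcove path $\Pi$ is a sequence of alcoves in which consecutive terms are adjacent. It is reduced if its length is the number of hyperplanes separating its two ends. Let $\Gamma(\Pi)$ be the sequence of positive roots normal to the walls that $\Pi$ crosses.

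\begin{defi}
Let $\Gamma=(\beta_1,\ldots,\beta_s)$ be a sequence of positive roots. For $u,w\in W$, let $T(\Gamma)_{u,w}$ be the number of subsets $\{j_1<\cdots<j_r\}\subset\{1,\ldots,s\}$ such that
$$
u\lessdot us_{\beta_{j_1}}\lessdot\cdots\lessdot us_{\beta_{j_1}}\cdots s_{\beta_{j_r}}=w.
$$
For an alcove path $\Pi$, set $T(\Pi):=T(\Gamma(\Pi))$.
\end{defi}

Concatenating sequences corresponds to multiplying these matrices. In the next two statements, $\lm$ is dominant and integral.

\begin{theo}\label{cited}
The following hold.
\begin{enumerate}
\item\label{cited1} {\rm(\cite[Theorem 6.1]{LP07})} If $\Pi$ is a reduced path from $A_\circ$ to $A_\circ-\lm$, then $x^\lm\clO^u=\sum_vT(\Pi)_{u,v}\clO^v$.
\item\label{cited2} {\rm(\cite{D93})} If $\Gamma_\circ$ lists the positive roots in a reflection order, then $T(\Gamma_\circ)_{v,w}$ is $1$ for $v\le w$, and $0$ otherwise.
\item\label{cited3} {\rm(\cite[Section 4.1]{WY21})} For such $\Pi$ and $\Gamma_\circ$, the concatenation of $\Gamma(\Pi)$ and $\Gamma_\circ$ is the sequence of a reduced path $\widetilde\Pi$ from $A_\circ$ to $w_\circ A_\circ-\lm$.
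\item\label{cited4} {\rm(\cite[main theorem]{WY21})} For every reduced path $\Pi'$ from $A_\circ$ to $w_\circ A_\circ-\lm$, the entry $T(\Pi')_{e,w_\circ}$ is the number $H_{w_\circ}(\lm)$ of Gelfand-Tsetlin patterns of shape $\lm$.
\end{enumerate}
\end{theo}

\begin{lem}\label{entries}
We have $T(\widetilde\Pi)_{u,w}=H_{u,w}(\lm)$ for all $u,w\in W$.
\end{lem}

\begin{proof}
The left-hand side is $\sum_{v\le w}T(\Pi)_{u,v}$ by Theorem \ref{cited} \eqref{cited2}. The right-hand side is the same sum by Theorem \ref{cited} \eqref{cited1} and equation \eqref{pairing}.
\end{proof}

\subsection{Cutting an extended path}
Fix $1\le k<n$. Let $W^{\min}$ (resp., $W^{\max}$) be the set of minimal (resp., maximal) representatives of $W/(S_k\times S_{n-k})$.

\begin{prop}\label{cut}
For every weight $\lm$, we have
$$
\sum_{u\in W^{\min}}\sum_{w\in W^{\max}}H_{u,w}(\lm)=H_{w_\circ}(\lm+2\om_k).
$$
\end{prop}

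\begin{proof}
Both sides are polynomials, so we may take $\lm$ dominant and integral. Let $\Pi_1$ be a reduced path from $A_\circ$ to $A_\circ-\om_k$. Let $\Pi_2$ be the translate of $\widetilde\Pi$ by $-\om_k$; it ends at $-A_\circ-\lm-\om_k$. Let $\Pi_3$ be the image of the reverse of $\Pi_1$ under $v\mapsto-v-\lm-2\om_k$; it runs from $-A_\circ-\lm-\om_k$ to $-A_\circ-\lm-2\om_k$.

The concatenation of the three paths has length $\sum_{\beta>0}((\lm+2\om_k,\beta)+1)$, so it is reduced. Theorem \ref{cited} \eqref{cited4} and Lemma \ref{entries} give
$$
H_{w_\circ}(\lm+2\om_k)=\sum_{u,w}T(\Pi_1)_{e,u}\,H_{u,w}(\lm)\,T(\Pi_3)_{w,w_\circ}.
$$
Since $\om_k$ is minuscule, for each $v\in W$ we have
$$
\sum_{u\le v}T(\Pi_1)_{e,u}=\dim V_v(\om_k)=\sharp\{u\in W^{\min}\mid u\le v\}.
$$
Hence, $u\mapsto T(\Pi_1)_{e,u}$ is the indicator function of $W^{\min}$. The sequence $\Gamma(\Pi_3)$ is the reverse of $\Gamma(\Pi_1)$, and left multiplication by $w_\circ$ reverses the Bruhat order. Therefore, $T(\Pi_3)_{w,w_\circ}=T(\Pi_1)_{e,w_\circ w}$, which is the indicator function of $W^{\max}$.
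\end{proof}

\begin{ex}
For $n=2$, the Richardson varieties are two points and $\PP^1$. The identity reads $1+1+(a_1+1)=a_1+3$.
\end{ex}

\begin{cor}\label{bound}
Let $\lm$ be a dominant weight with $\lm_1-\lm_n\le1$. Suppose that $H_{u,w}(\lm)\ge0$ for all $u\in W^{\min}$ and $w\in W^{\max}$. Then all these numbers are at most $e^{3n}$.
\end{cor}

\begin{proof}
Write $\lm+2\om_k=\sum_rc_r\om_r$, so that $c_r\ge0$ and $\sum_rc_r\le3$. By \eqref{Weyl},
$$
\log H_{w_\circ}(\lm+2\om_k)\le\sum_rc_r\sum_{i\le r<j}\frac1{j-i}\le3n,
$$
because at most $l$ pairs $i\le r<j$ satisfy $j-i=l$. Now apply Proposition \ref{cut}.
\end{proof}

\section{Ehrhart positivity}
\subsection{Main result}
Recall that a polynomial in $\lm$ is called positive if its coefficients in $a_1,\ldots,a_{n-1}$ are nonnegative.

\begin{theo}\label{Main}
The following hold.
\begin{enumerate}
\item\label{M1} For every sufficiently large $n$, there exist $u\le w$ in $S_n$ and $p<q$ such that $H_{u,w}(\frac12(\om_p+\om_q))<0$. In particular, the polynomial $H_{u,w}(t(\om_p+\om_q))$ in $t$ has a negative coefficient.
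\item\label{M2} For all $n$ and $u,w\in S_n$, the polynomials $H_{u,w}(\lm+2\rho)$, $H_w(\lm+\rho)$ and $\Hb_w(\lm+\rho)$ are positive.
\item\label{M3} For every $\gamma<1/3$, there exist $n$ and $w\in S_n$ such that $\Hb_w(\lm+\gamma\rho)$ is not positive.
\end{enumerate}
\end{theo}

Let us sketch the proof of \eqref{M1}. We first compute $H_{u,w}$ by a determinant for a special family of pairs. A signed sum of these determinants factors at a half-integral weight. From the two factors, we build an entire function that decreases very quickly along the negative real axis. Corollary \ref{bound} would bound its first Taylor coefficients, and the two properties contradict the maximum principle. The proofs of \eqref{M2} and \eqref{M3} are independent of this argument.

\subsection{A family of Richardson varieties}
Let $m,r\ge1$, $k:=m+r$, and $0\le j\le m$. Let $\theta=(\theta_1\le\cdots\le\theta_r)$ be nonnegative integers with $2m+r+\theta_r\le n$. Consider the Schubert variety
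$$
Y_\theta:=\{U\in\Gr(r,n-2m)\mid\dim(U\cap\C^{\theta_i+i})\ge i\text{ for all }i\}.
$$
Let $u\in W^{\min}$ and $w\in W^{\max}$ be the permutations whose first $k$ values form the sets
\begin{align*}
u:&\quad\{2i-1\mid i\le m\}\cup\{2m+i\mid i\le r\},\\
w:&\quad\{2i\mid i\le j\}\cup\{2i-1\mid j<i\le m\}\cup\{2m+\theta_i+i\mid i\le r\}.
\end{align*}
Then $X^u_w$ is the full preimage of a Richardson variety $Y\subset\Gr(k,n)$. For $i\le m$, each $V\in Y$ meets the span of the first $2i$ basis vectors in dimension at least $i$, and the span of the others in dimension at least $k-i$. Thus, $V$ splits along $\C^n=(\C^2)^m\oplus\C^{n-2m}$, and $Y\simeq(\PP^1)^j\times Y_\theta$.

We need some notation. Set $\Delta(z):=\prod_{a<b}(z_b-z_a)$. For $\lm\in\R^k$, put $\mu_a:=\lm_{k+1-a}+a-1$ and
$$
s_\lm(z_1,\ldots,z_k):=\det(z_b^{\mu_a})_{a,b}/\Delta(z),
$$
using principal branches. This function is holomorphic for $|z_b-1|<1$, and its Taylor coefficients at $\one=(1,\ldots,1)$ are polynomials in $\lm$. Let $\oint$ denote the integral over the circle $|z-1|=1/2$, divided by $2\pi\sqrt{-1}$. Set
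$$
\psi_{l,i}(z):=\frac{z^l}{(z-1)^{l+i}},\qquad Q(z):=\prod_{b=1}^m(z-\xi_b),
$$
where $|\xi_b-1|<1/2$. Finally, define a symmetric holomorphic function of $\xi$ by
$$
\Phi_{\theta,\lm}(\xi):=\oint\cdots\oint s_\lm(\xi_1,\ldots,\xi_m,z_1,\ldots,z_r)\,\Delta(z)\prod_{i=1}^r\psi_{\theta_i,i}(z_i)\,dz_i.
$$
The next lemma is a variant of the flagged Jacobi-Trudi formula \cite{W85}. We write $\clS$ for the tautological subbundle on a Grassmannian.

\begin{lem}\label{det}
The following hold.
\begin{enumerate}
\item\label{det1} If $\lm$ is a partition, then $\Phi_{\theta,\lm}(\xi)=\sum_\nu s_{\lm/\nu}(\xi)\,\chi(Y_\theta,s_\nu(\clS^*))$, where $\nu$ has at most $r$ parts.
\item\label{det2} For every $\lm\in\R^k$, extended by zeros to a weight,
$$
H_{u,w}(\lm)=\Bigl(1+\frac{\partial}{\partial\xi_1}\Bigr)\cdots\Bigl(1+\frac{\partial}{\partial\xi_j}\Bigr)\Phi_{\theta,\lm}\Big|_{\xi=\one}.
$$
\item\label{det3} $\Delta(\xi)\Phi_{\theta,\lm}(\xi)$ is the determinant of size $k$ whose $a$-th row is
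$$
\Bigl(\xi_1^{\mu_a},\ldots,\xi_m^{\mu_a},\ \oint\frac{z^{\mu_a}\psi_{\theta_1,1}(z)}{Q(z)}dz,\ldots,\oint\frac{z^{\mu_a}\psi_{\theta_r,r}(z)}{Q(z)}dz\Bigr).
$$
\end{enumerate}
\end{lem}

\begin{proof}
The flags $U_1\subset\cdots\subset U_r$ with $U_i\subset\C^{\theta_i+i}$ form a tower of projective bundles resolving $Y_\theta$. Schubert varieties have rational singularities, so we may compute $\chi$ on this tower. Put $\zeta_i:=[(U_i/U_{i-1})^*]$. For $l\ge0$, forgetting $U_i$ pushes $\zeta_i^l$ forward to the class of $\operatorname{Sym}^l(\C^{\theta_i+i}/U_{i-1})^*$, which is
$$
[t^l]\frac{\prod_{a<i}(1-t\zeta_a)}{(1-t)^{\theta_i+i}}=\oint z^l\psi_{\theta_i,i}(z)\prod_{a<i}(z-\zeta_a)\,dz.
$$
Applying this for $i=r,\ldots,1$ proves \eqref{det1}.

For \eqref{det2}, both sides are polynomials in $\lm$, so we may assume that $\lm$ is a partition. The Borel-Weil theorem on the fibers of $X^u_w\to Y$ gives $H_{u,w}(\lm)=\chi(Y,s_\lm(\clS^*))$. On $Y$, the bundle $\clS^*$ is the direct sum of the bundles $\clO(1)$ of the $j$ lines, $m-j$ trivial line bundles, and the bundle $\clS^*$ of $Y_\theta$. Since $\chi(\PP^1,f(\clO(1)))=f(1)+f'(1)$ for every polynomial $f$, the assertion follows from \eqref{det1}.

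For \eqref{det3}, use $\Delta(\xi,z)=\Delta(\xi)\Delta(z)\prod_iQ(z_i)$, and integrate the numerator of $s_\lm$ column by column.
\end{proof}

\subsection{A factorization}
Let $N,d\ge1$. Until the end of Subsection \ref{proof1}, we take
$$
m=2d,\qquad r=d+N,\qquad k=3d+N,\qquad n=6d+N^2+N+1,
$$
and $\lm=\frac12(\om_{2d}+\om_{2d+N})$. The exponents $\mu_a$ are
\begin{equation}\label{exponents}
0,\ldots,d-1;\qquad d+\tfrac12,\ldots,d+N-\tfrac12;\qquad d+N+1,\ldots,k.
\end{equation}
Put $l_i:=d+(i-1)(N+1)$ for $1\le i\le N$. For integers $0\le\varepsilon_i\le N+2-i$, set
$$
\theta(\varepsilon):=(\underbrace{d,\ldots,d}_{d},\,l_1+\varepsilon_1,\ldots,l_N+\varepsilon_N).
$$
This sequence is weakly increasing, and it satisfies $2m+r+\theta_r\le n$. Define
\begin{equation}\label{defF}
F(\xi):=\sum_\varepsilon\ \prod_{i=1}^N(-1)^{N-i-\varepsilon_i}\binom{N+2-i}{\varepsilon_i}\ \Phi_{\theta(\varepsilon),\lm}(\xi).
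\end{equation}
For $1\le i,j\le N$, the function
$$
g_{ij}(c):=\frac{c^{j-1/2}}{(1+c)^{N+2}}\Bigl(\frac c{1+c}\Bigr)^{(i-1)(N+1)}
$$
is integrable on $(0,\infty)$ and independent of $d$. Below, $\nu$ runs over the partitions with at most $d$ rows and $N+1$ columns, and $\nu'$ is its conjugate.

\begin{prop}\label{factor}
We have $F=\pm\pi^{-N}F_1F_2$, where
\begin{align*}
F_1(\xi)&:=\det\Bigl(\int_0^\infty\Bigl(\frac c{1+c}\Bigr)^{2d}\frac{g_{ij}(c)\,dc}{\prod_b(c+\xi_b)}\Bigr)_{1\le i,j\le N},\\
F_2(\xi)&:=\sum_\nu s_\nu(1^{2d})\det\Bigl([c^{\nu'_i-i+j}]\prod_b(c+\xi_b)\Bigr)_{1\le i,j\le N+1}.
\end{align*}
\end{prop}

\begin{proof}
Note that $\psi_{l+1,i}-\psi_{l,i}=\psi_{l,i+1}$. By multilinearity, $\Delta(\xi)F(\xi)$ is the determinant of Lemma \ref{det} \eqref{det3} formed with the functions
$$
\psi_{d,1},\ldots,\psi_{d,d},\qquad\psi_{l_1,r+2},\ldots,\psi_{l_N,r+2}.
$$
If $\mu_a$ is an integer, then $0\le\mu_a\le k$. In that case, $z^{\mu_a}\psi_{l_i,r+2}(z)/Q(z)$ is a rational function which is $O(z^{-2})$ at infinity and has all its poles inside the contour. Its integral vanishes. Thus, the last $N$ columns are supported on the $N$ rows with half-integral exponents. Up to sign, the determinant is the product of the resulting minor of size $N$ and its complementary minor.

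In the first minor, let $\mu_a=d+j-\frac12$. The integrand is holomorphic outside the contour and off the negative real axis. It is bounded near $0$ and is $O(|z|^{-2})$ at infinity. Moving the contour onto the two sides of that axis turns the entry into
$$
\pm\frac1\pi\int_0^\infty\frac{c^{d+j-1/2}\,c^{l_i}\,dc}{(1+c)^{l_i+d+N+2}\prod_b(c+\xi_b)},
$$
with a sign independent of $i$. Hence, this minor is $\pm\pi^{-N}F_1$.

By \eqref{exponents} and Lemma \ref{det} \eqref{det3}, the complementary minor is $\Delta(\xi)\Phi_{(d^d),\kappa}(\xi)$, where $\kappa=((N+1)^{2d},0^d)$. Here, $Y_{(d^d)}=\Gr(d,2d)$. Lemma \ref{det} \eqref{det1} and the Borel-Weil theorem give $\Phi_{(d^d),\kappa}=\sum_\nu s_{\kappa/\nu}(\xi)s_\nu(1^{2d})$. Since $\kappa$ is a rectangle with $2d$ rows,
\begin{equation}\label{complement}
s_{\kappa/\nu}(\xi)=(\xi_1\cdots\xi_{2d})^{N+1}s_\nu(\xi_1^{-1},\ldots,\xi_{2d}^{-1}).
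\end{equation}
The dual Jacobi-Trudi formula now shows that $\Phi_{(d^d),\kappa}=F_2$.
\end{proof}

Put $h=h(c):=(1-c)/(1+c)$, so that $1-h^2=4c/(1+c)^2$. Define entire functions of $s$ by
\begin{align*}
\tau_1(s)&:=\det\Bigl(\int_0^\infty(1-h^2)^{2d}e^{-sh}g_{ij}(c)\,dc\Bigr)_{1\le i,j\le N},\\
E_l(s)&:=4^{-d}\,[c^l]\,(1+c)^{2d}e^{sh},\\
\tau_2(s)&:=\sum_\nu4^{-d(N+1)}s_\nu(1^{2d})\det\bigl(E_{\nu'_i-i+j}(s)\bigr)_{1\le i,j\le N+1},
\end{align*}
and set $\tau:=\tau_1\tau_2$. From now on, $C_N$ denotes constants depending only on $N$.

\begin{cor}\label{Taylor}
Suppose that $H_{u,w}(\lm)\ge0$ for all $u,w\in S_n$. Then
$$
|\tau^{(j)}(0)|\le C_N\,5^je^{18d}\qquad\text{for }0\le j\le2d.
$$
\end{cor}

\begin{proof}
For a symmetric function $f(\xi)$ that is holomorphic near $\one$, set
$$
f_{[j]}:=\frac{\partial^jf}{\partial\xi_1\cdots\partial\xi_j}(\one),\qquad
\widehat f:=\sum_{j=0}^{2d}f_{[j]}\frac{(2s)^j}{j!}\in\C[s]/(s^{2d+1}).
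$$
By the Leibniz rule and symmetry, $f\mapsto\widehat f$ is a ring homomorphism. As $2/(1+c)=1+h$, it sends $\prod_b(c+\xi_b)^{\pm1}$ to $(1+c)^{\pm2d}e^{\pm s(1+h)}$. Therefore, $\widehat F_1=16^{-dN}e^{-Ns}\tau_1$ and $\widehat F_2=16^{d(N+1)}e^{(N+1)s}\tau_2$. Proposition \ref{factor} yields
\begin{equation}\label{congruence}
\tau\equiv\pm\pi^N16^{-d}e^{-s}\widehat F\pmod{s^{2d+1}}.
\end{equation}

By Lemma \ref{det} \eqref{det2} and Corollary \ref{bound}, applying $\prod_{b\le j}(1+\partial/\partial\xi_b)$ to $\Phi_{\theta(\varepsilon),\lm}$ at $\one$ gives a number in $[0,e^{3n}]$, for each $j\le2d$. The coefficients in \eqref{defF} depend only on $N$, and $e^{3n}\le C_Ne^{18d}$. Taking the $j$-th difference of these numbers, we get $|F_{[j]}|\le C_N2^je^{18d}$. The assertion follows from \eqref{congruence}, since $\sum_i\binom ji4^i=5^j$.
\end{proof}

\subsection{Estimates}
The next estimates do not assume any positivity. In them, $N$ is fixed, $d\to\infty$, and the terms $o(d)$ are independent of $s$ and $t$.

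\begin{prop}\label{estimates}
The following hold.
\begin{enumerate}
\item\label{est1} $\tau(0)\ge e^{-o(d)}$.
\item\label{est2} $|\tau(s)|\le\exp(3N|s|^2/d+o(d))$ for all $s\in\C$.
\item\label{est3} $|\tau(-t)|\le\exp(-Nt^2/(16d)+o(d))$ for $0<t\le d$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with \eqref{est1}. By the integral form of the Cauchy-Binet formula, $\tau_1(0)$ is the integral over $0<c_1<\cdots<c_N$ of the positive function
$$
\Delta(c)\,\Delta\Bigl(\Bigl(\frac{c_1}{1+c_1}\Bigr)^{N+1},\ldots,\Bigl(\frac{c_N}{1+c_N}\Bigr)^{N+1}\Bigr)\prod_{a=1}^N\frac{(1-h(c_a)^2)^{2d}\,c_a^{1/2}}{(1+c_a)^{N+2}}.
$$
For $0<\delta<1$, restrict it to the region where all $|h(c_a)|\le\delta$. We see that $\tau_1(0)$ is at least $(1-\delta^2)^{2dN}$ times a positive constant independent of $d$. As $\delta$ is arbitrary, $\tau_1(0)\ge e^{-o(d)}$. By \eqref{complement}, we have $\tau_2(0)=\sum_\nu(4^{-d(N+1)}s_\nu(1^{2d}))^2$. For the full rectangle $\nu$, MacMahon's formula gives
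$$
s_\nu(1^{2d})=\prod_{i=0}^N\frac{i!\,(2d+i)!}{(d+i)!^2}\ge4^{d(N+1)}e^{-o(d)}.
$$
This proves \eqref{est1}.

For $c>0$, we have $(1-h^2)^{2d}|e^{-sh}|\le e^{-2dh^2+|s||h|}\le e^{|s|^2/(8d)}$. Hence,
\begin{equation}\label{tau1}
|\tau_1(s)|\le C_N\,e^{N|s|^2/(8d)}.
\end{equation}
There are at most $(d+1)^{N+1}$ partitions $\nu$. Each satisfies $s_\nu(1^{2d})\le4^{d(N+1)}$, because a column of a tableau is a subset of $\{1,\ldots,2d\}$. Also, $E_l=0$ for $l<0$. Thus,
\begin{equation}\label{tau2}
|\tau_2(s)|\le e^{o(d)}\max_{0\le l\le d+N}|E_l(s)|^{N+1}.
\end{equation}
By Cauchy's formula,
$$
E_l(s)=\frac1{2\pi\sqrt{-1}}\int(1-h^2)^{-d}e^{sh}c^{d-l-1}\,dc
$$
over any simple closed curve enclosing $0$ but not $-1$. We use two curves on which $1/3\le|c|\le1$, so that $|c^{d-l-1}|\le3^{N+1}$.

For \eqref{est2}, let $h$ run over the boundary of the half-disc $\operatorname{Re}h\ge0$, $|h|\le2$. On the diameter, $|1-h^2|=1+|h|^2\ge e^{|h|^2/4}$. On the arc, $|1-h^2|\ge3\ge e^{|h|^2/4}$. Since $-d|h|^2/4+|s||h|\le|s|^2/d$, we obtain $|E_l(s)|\le C_Ne^{|s|^2/d}$. Now \eqref{est2} follows from \eqref{tau1}, \eqref{tau2} and $N/8+N+1\le3N$.

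For \eqref{est3}, put $\eta:=t/(2d)\le1/2$, and use the circle $|c|=(1-\eta)/(1+\eta)$. On it,
$$
\operatorname{Re}h=\frac{1-|c|^2}{|1+c|^2}\ge\eta,\qquad|1-h^2|=\frac{4|c|}{|1+c|^2}\ge1-\eta^2\ge e^{-5\eta^2/4}.
$$
Hence, $|E_l(-t)|\le C_Ne^{5d\eta^2/4-t\eta}=C_Ne^{-3t^2/(16d)}$. Together with \eqref{tau1} and \eqref{tau2}, this proves \eqref{est3}.
\end{proof}

\subsection{Proof of Theorem \ref{Main} \eqref{M1}}\label{proof1}
Set $I:=[-e^{-2},-e^{-2}/2]$ and $c_0:=e^{-4}/64$. Let $G$ be the Green function of $\C\setminus I$ with pole at infinity. It is continuous on $\C$, zero on $I$, positive and harmonic off $I$, and it tends to infinity with $|z|$. Fix $N$ so large that
$$
G_0:=\min_{|z|=\sqrt N}G(z)>24\,G(0)/c_0.
$$
Assume that the hypothesis of Corollary \ref{Taylor} holds for all $d$. Let $f(z):=\tau(zd/\sqrt N)$, and let $f_0$ be its Taylor polynomial of degree $2d$ at $0$. By that corollary,
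\begin{equation}\label{outer}
|f_0(z)|\le C_Ne^{18d}\sum_j\frac{(5d)^j}{j!}\le e^{23d+o(d)}\qquad\text{for }|z|=\sqrt N.
\end{equation}

By Proposition \ref{estimates} \eqref{est2} on the unit circle, every Taylor coefficient of $f$ has modulus at most $e^{3d+o(d)}$. Since $|z|\le e^{-2}$ on $I$, it follows that $|f-f_0|\le e^{-d+o(d)}$ there. Proposition \ref{estimates} \eqref{est3} gives $|f(z)|\le e^{-dz^2/16+o(d)}$ on $I$. Therefore,
\begin{equation}\label{inner}
|f_0(z)|\le e^{-c_0d+o(d)}\qquad\text{for }z\in I.
\end{equation}

The function $\log|f_0|-24d\,G/G_0$ is subharmonic on $\{|z|<\sqrt N\}\setminus I$. By \eqref{outer} and \eqref{inner}, it is at most $-c_0d+o(d)$ on the boundary. The maximum principle gives
$$
\log|\tau(0)|=\log|f_0(0)|\le-\bigl(c_0-24\,G(0)/G_0\bigr)d+o(d).
$$
This contradicts Proposition \ref{estimates} \eqref{est1}.

Hence, for some $d$, there are $u,w\in S_n$ with $H_{u,w}(\frac12(\om_{2d}+\om_{2d+N}))<0$. Necessarily $u\le w$. The inclusion $S_n\subset S_{n+1}$ changes neither $X^u_w$ nor the relevant line bundles, so the same holds for every larger $n$. \qed

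\begin{rem}
The proof does not single out a pair $(u,w)$, and we have not tried to make $n$ small. The factor $(\PP^1)^j$ comes from the opposite Schubert conditions, so the argument does not apply to Schubert varieties.
\end{rem}

\subsection{Proof of Theorem \ref{Main} \eqref{M2}}
Let $u\lessdot w=ut_{ab}$. No position between $a$ and $b$ carries a value between $u(a)$ and $u(b)$. Hence, the numbers
$$
n_-(u,w):=\sharp\{a<c<b\mid u(c)<u(a)\},\qquad n_+(u,w):=\sharp\{a<c<b\mid u(c)>u(b)\}
$$
add up to $b-a-1$. The derivation $D:=\sum_iy_i^2\,\partial/\partial y_i$ preserves the defining ideal of $K$, so it acts on $K$. By \eqref{Monk}, the following lemma is equivalent to the formula of Gaetz and Gao \cite{GG20a} for padded Schubert polynomials. We include a proof to fix the conventions.

\begin{lem}\label{GG}
We have $D\frS_u=\sum_{u\lessdot w}(n_-(u,w)-n_+(u,w))\frS_w$.
\end{lem}

\begin{proof}
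For $\ell(w)=\ell(u)+1$, we compute $\partial_wD\frS_u$ by induction on $\ell(w)$. Choose $i$ with $w':=ws_i<w$. The Leibniz rule gives $\partial_iD=(D+y_i+y_{i+1})\partial_i$, and so
$$
\partial_wD\frS_u=\partial_{w'}(D+y_i+y_{i+1})\partial_i\frS_u.
$$
If $us_i>u$, this is $0$. In this case, $u\lessdot w$ forces $u=w'$, and then $n_-=n_+=0$.

Suppose that $u':=us_i<u$. Then $u\lessdot w$ if and only if $u'\lessdot w'$. If these fail, the expression vanishes by induction and \eqref{Monk}. Otherwise, write $w'=u't_{ab}$, where $\{a,b\}\neq\{i,i+1\}$. The term $y_i+y_{i+1}$ contributes $1$ if $a\in\{i,i+1\}$, $-1$ if $b\in\{i,i+1\}$, and $0$ in the remaining case. Since $u'(i)<u'(i+1)$, passing from $(u',w')$ to $(u,w)$ has the following effect:
\begin{itemize}
\item If $a=i$, then $n_+$ drops by $1$. If $a=i+1$, then $n_-$ grows by $1$.
\item If $b=i$, then $n_+$ grows by $1$. If $b=i+1$, then $n_-$ drops by $1$.
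\end{itemize}
There are no other changes. In each case, the change of $n_--n_+$ equals the contribution above.
\end{proof}

Define a positive polynomial
$$
P_u(\lm):=\frac1{\ell(u)!}\sum_{e\lessdot\cdots\lessdot u}\ \prod_{v\lessdot vt_{ab}}\bigl(\lm_a-\lm_b+1+2n_-(v,vt_{ab})\bigr),
$$
where the sum runs over the saturated chains and the product over their steps. Its top degree part is the degree polynomial of Postnikov and Stanley \cite{PS09}. Sums of this kind for $u=w_\circ$ appear in \cite{GG20b}.

\begin{prop}\label{expansion}
We have $x^{\lm+\rho}=\sum_{u\in W}P_u(\lm)\frS_u$.
\end{prop}

\begin{proof}
Set $\mu:=\lm+\rho$ and $f_t:=\prod_i(1-ty_i)^{-\mu_i}$. Then
$$
(y_\mu+D)f_t=\sum_i\mu_i\Bigl(y_i+\frac{ty_i^2}{1-ty_i}\Bigr)f_t=\frac{df_t}{dt}.
$$
Hence, $x^\mu=f_1=\exp(y_\mu+D)(1)$. By \eqref{Monk} and Lemma \ref{GG}, the matrix of $y_\mu+D$ in the Schubert basis is supported on the covers $v\lessdot vt_{ab}$. Its entry there is
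$$
\lm_a-\lm_b+(b-a)+n_--n_+=\lm_a-\lm_b+1+2n_-.
$$
Expanding the exponential proves the assertion.
\end{proof}

By Proposition \ref{expansion} and Theorem \ref{Lascoux}, we have
$$
\Hb_w(\lm+\rho)=\sum_ub_{u,w}P_u(\lm).
$$
Thus, $\Hb_w(\lm+\rho)$ is positive, and so is $H_w(\lm+\rho)=\sum_{v\le w}\Hb_v(\lm+\rho)$. Next, Lemma \ref{twist} gives
$$
H_{u,w}(\lm+2\rho)=\sum_vP_v(\lm)\,\bigl\la\frS_v\cdot x^\rho\clO^u\cdot x^\rho\clO^{w_\circ w}\bigr\ra.
$$
By the same lemma, each of the three factors in the bracket is a nonnegative combination of Schubert polynomials. So is their product, and the bracket is nonnegative. \qed

\begin{ex}
Let $n=3$. We have $P_{132}=a_2+1$ and $P_{231}=\frac12(a_2+1)(2a_1+a_2+2)$. Also, $\frS_{132}=\clO^{132}+\clO^{231}$, while $\frS_u=\clO^u$ for all other $u$. Hence,
$$
\Hb_{231}(\lm+\rho)=P_{132}+P_{231}=\tfrac12(a_2+1)(2a_1+a_2+4).
$$
\end{ex}

\begin{rem}
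If $w$ avoids $312$, then $w_\circ w$ avoids $132$, and $\clO^{w_\circ w}=\frS_{w_\circ w}$ is a monomial in $y$. Then $H_w(\lm)=\la x^{\lm+\rho}\frS_{w_\circ w}\ra=P_w(\lm)$. This recovers the case proved in \cite{JM26}, with an explicit formula.
\end{rem}

\subsection{Proof of Theorem \ref{Main} \eqref{M3}}
Suppose that $\Hb_w(\lm+\gamma\rho)$ is positive for all $n$ and $w$. Increasing $\gamma$ preserves this property, so we may assume that $0<\gamma<1/3$.

Let $\pi_i$ be the Demazure operators on Laurent polynomials in $x$. By the Demazure character formula, $\Hb_w(\lm)$ is obtained by applying the operators $\pi_i-1$ to $x^\lm$ along a reduced word for $w$, and then setting $x=\one$. Moreover, the basis dual to $(\clO^w)$ consists of the classes $[\clO_{X_w}(-\partial X_w)]$, and $\clO_X(-\partial X)=\clL_{-\rho}$; see \cite{B05}. Hence,
$$
\Hb_{w_\circ}(\lm)=H_{w_\circ}(\lm-\rho)=\prod_{i<j}\frac{\lm_i-\lm_j}{j-i}.
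$$

Let $p,q\ge0$ and $n=p+q+2$. Let $w=vs_{p+1}$, where $v$ is the longest element of $S_{p+1}\times S_{q+1}$. If $a:=a_{p+1}$ is a nonnegative integer, then $(\pi_{p+1}-1)x^\lm=\sum_{j=1}^ax^\lm(x_{p+2}/x_{p+1})^j$. Apply the last display to both factors of $v$. By polynomiality, we may then set $a_i=\gamma$ for all $i\neq p+1$. The result is a power of $\gamma$ times
$$
S_{p,q}(a):=\sum_{j=1}^a\binom{j/\gamma+p}p\binom{j/\gamma+q}q,
$$
which we regard as a polynomial in $a$. By our assumption, it is nonnegative and nondecreasing for $a\ge\gamma$. Thus, $0\le S_{p,q}(3/2)\le S_{p,q}(2)$, and the upper bound grows polynomially in $p$ and $q$.

It follows that $\sum_{p,q}S_{p,q}(3/2)z^{p+q}$ converges for $|z|<1$. Put $\zeta:=-\frac2\gamma\log(1-z)$. The identity of power series
$$
(1-e^{-\zeta})\sum_{p,q}S_{p,q}(a)z^{p+q}=\frac{e^{a\zeta}-1}{(1-z)^2}
$$
holds for all nonnegative integers $a$, and hence for all $a$. For $a=3/2$, it is an identity of holomorphic functions on the unit disc. The point $z=1-e^{-\pi\gamma\sqrt{-1}}$ lies in this disc, because $2\sin(\pi\gamma/2)<1$. There, $\zeta=2\pi\sqrt{-1}$, so the left-hand side vanishes and the right-hand side does not. This contradiction finishes the proof. \qed

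\end{document}
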